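\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\len}{len}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\hd}{\mathcal{H}^1}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\flux}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tF}{\tau_{\mathrm{F}}}
\newcommand{\tP}{\tau_{\mathrm{P}}}
\newcommand{\dtau}{d_\tau}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

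\begin{document}

\title{Optimal transport maps for general transport problems\\ with branched minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transport with a subadditive cost has an Eulerian description by mass fluxes and a Lagrangian one by irrigation patterns.
Brancolini and Wirth showed that both have the same minimum and that their minimizers correspond to each other.
The optimal patterns so obtained are of Kantorovich type: the mass located at one point may be spread over many paths.

We show that this splitting can be avoided. Let source and sink be mutually singular.
For every transportation cost, the minimum is approached by patterns in which no two particles start or end at the same point, atoms excepted.
If the cost is concave on some neighbourhood of zero, and arbitrary elsewhere, the minimum is attained by such a pattern.
The exceptional points are the atoms if the cost has infinite slope at zero, and they form a Lebesgue null set otherwise.
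Thus Monge's problem is solvable in branched transport for every atomless source of finite cost, and in urban planning for every absolutely continuous source.
In these two models every optimal flux comes from a transport map.

Counterexamples show that neither concavity near zero nor mutual singularity can be omitted in general.

\bigskip\noindent\textbf{Keywords:}\enspace Monge problem, branched transport, irrigation, urban planning, purification, currents

\bigskip\noindent\emph{2020 MSC:}\enspace 49Q22, 49Q20, 49Q10, 90B10
\end{abstract}

\section{Introduction}

Optimal transport with the Euclidean distance as cost can be posed in three ways.
One may look for a vector field with prescribed divergence (Beckmann), for a coupling of source and sink (Kantorovich), or for a map (Monge).
The first two problems are convex, and their equivalence is a matter of duality.
The existence of an optimal map lies deeper.
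After the work of Sudakov \cite{Su79} it was established for absolutely continuous sources in \cite{EG99,CFM02,TW01,Am03}, and it fails for some atomless ones.

Once mass travels more cheaply in bulk, optimal transport schemes turn into ramified networks.
Beckmann's vector fields are then replaced by the mass fluxes of Xia \cite{Xia03}, and couplings by the irrigation patterns of Maddalena, Solimini, and Morel \cite{MSM03}.
For power costs these two models are equivalent, see \cite{BCM09,Pe17}.
Brancolini and Wirth \cite{BW18} proved existence and equivalence for all non-decreasing, subadditive, lower semi-continuous costs.
Here we strengthen their theorem so that it includes the third formulation, in which the path of a particle is a function of its starting point.

We know of no earlier solution of this problem for general marginals.
The closest works appear to be the following.
Xia and Sun \cite{XS23} decompose fluxes between atomic measures into parts compatible with maps and with plans, and leave other measures to future work.
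Pegon and Petrache \cite{PP23} study the basins irrigated by finitely many atoms whose masses are themselves optimized.
For concave costs, Lohmann, Schmitzer, and Wirth \cite{LSW22} rewrite the problem as a Kantorovich problem for a distance that depends on the network.
Geodesics of that distance branch, so the theory of Bianchini and Cavalletti \cite{BC13} does not apply, while Cavalletti's results for branching distances \cite{Ca12} require structural assumptions on the transport plan.
For non-concave costs this reduction to a distance is not available.

\subsection{Transportation costs near zero}

We use the class of costs from \cite{BW18}.

\begin{definition}[Transportation cost]
A \emph{transportation cost} is a non-decreasing, subadditive, lower semi-continuous function $\tau:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$.
It is \emph{admissible} if it has a concave majorant $\beta$ with $\int_0^1\beta(w)w^{1/n-2}\,\de w<\infty$.
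It is \emph{concave}, \emph{strictly concave}, or \emph{linear near zero} if it has the respective property on $[0,\delta]$ for some $\delta>0$.
\end{definition}

By subadditivity the slope $\tau'(0)=\lim_{w\searrow0}\tau(w)/w\in(0,\infty]$ exists, and $\tau(w)\leq\tau'(0)w$.

\begin{example}[Costs that are concave near zero]
\begin{enumerate}
\item The Wasserstein cost $aw$ and the urban planning cost $\min\{aw,w+\varepsilon\}$ are linear near zero.
\item The branched transport cost $w^\alpha$, $0<\alpha<1$, is strictly concave with $\tau'(0)=\infty$.
\item The Steiner cost $\mathbf 1_{(0,\infty)}$ and the non-concave cost $\lceil w/a\rceil$ are concave near zero with $\tau'(0)=\infty$.
\item If $\tau$ is continuous at $0$ and convex on some $(0,\delta]$, then it is both sub- and superadditive there, hence linear.
So a cost that is continuous at $0$ is concave near zero as soon as it is either convex or concave on some $(0,\delta]$.
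This covers every admissible semialgebraic cost.
\end{enumerate}
\end{example}

For all other costs we use the following standard substitute.

\begin{lemma}[Concave majorant]\label{lem:beta}
The least concave majorant $\beta_\delta$ of $\tau$ on $[0,\delta]$ satisfies $\tau\leq\beta_\delta\leq2\tau$.
Its right derivative satisfies $0\leq w\beta_\delta'(w)\leq\beta_\delta(w)$ for $0<w<\delta$.
\end{lemma}
\begin{proof}
We have $\tau(v)\leq\lceil v/w\rceil\tau(w)\leq(1+v/w)\tau(w)$ for $w>0$, so $\beta_\delta(w)\leq2\tau(w)$.
The function $\tau(\delta)\mathbf 1_{(0,\delta]}$ is a concave majorant as well.
Hence $\beta_\delta$ vanishes at $0$ and is maximal at $\delta$, and the rest follows from concavity.
\end{proof}

\subsection{Overview of results and methods}

Let the source $\mu_+$ and the sink $\mu_-$ be finite measures on $\R^n$ of equal mass and bounded support.
An irrigation pattern $\chi$ assigns a path $\chi_p:[0,1]\to\R^n$ to each particle $p$ of an atomless reference space.
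By \cite{BW18}, the infimum of its cost $\tP(\chi)$ equals the infimum $\dtau(\mu_+,\mu_-)$ of the cost $\tF(\flux)$ of mass fluxes (see Section~\ref{sec:models}).

\begin{definition}[Invertible pattern]
Let $N\subset\R^n$ be a Borel set.
A pattern is \emph{invertible outside $N$} if, after a null set of particles is discarded, no two particles start at the same point of $\R^n\setminus N$ and no two end at the same point of $\R^n\setminus N$.
\end{definition}

If $\mu_+(N)=0$, the particles of such a pattern can be labelled by their starting points.
The pattern is then a competitor in the following problem, and $T=\chi(\cdot,1)$ is a transport map.

\begin{problem}[Monge problem]\label{pb:monge}
Minimize $\tP(\chi)$ among all patterns $\chi$ with reference space $(\R^n,\mu_+)$ that satisfy $\chi(x,0)=x$ and $\chi(\cdot,1)_\#\mu_+=\mu_-$.
\end{problem}

Since $\dtau$ only depends on $\mu_+-\mu_-$, we assume in this overview that $\mu_+\perp\mu_-$, and also that $\dtau(\mu_+,\mu_-)<\infty$.

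\paragraph{Equivalence of three formulations.}
For every transportation cost, the infimum of $\tP$ over patterns that are invertible outside the atoms of $\mu_\pm$ equals $\dtau(\mu_+,\mu_-)$ (Theorem~\ref{thm:value}).
For continuous Kantorovich costs the analogous statement is due to Ambrosio \cite{Am03} and Pratelli \cite{Pr07}.

\paragraph{Existence of optimal maps.}
If $\tau$ is concave near zero, some optimal pattern is invertible outside a set $N$ (Theorem~\ref{thm:main}).
If $\tau'(0)=\infty$, then $N$ is the set of atoms, which is the smallest possible choice.
If $\tau'(0)<\infty$, then $N$ is a Lebesgue null set.
Accordingly Problem~\ref{pb:monge} has a solution for atomless and for absolutely continuous sources, respectively.
The optimal map can be taken injective if the sink is of the same type (Corollary~\ref{cor:maps}).

\paragraph{Optimal fluxes come from maps.}
If $\tau$ is linear near zero, or strictly concave near zero with $\tau'(0)=\infty$, then \emph{every} acyclic optimal flux is induced by such a pattern.
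If $\tau$ is linear near zero, mutual singularity is not needed, so the classical solution of Monge's problem is included.

\paragraph{Counterexamples.}
It is natural to hope that infinite slope and atomless marginals always suffice for the existence of an optimal map. This is false.
It fails for a cost that is convex near zero (Proposition~\ref{prop:convex}), and for a concave cost if the marginals overlap (Proposition~\ref{prop:overlap}).
We do not settle the case of an absolutely continuous source and a cost that oscillates infinitely often near zero; see Section~\ref{sec:final}.

\paragraph{Method.}
We only modify short initial and final pieces of the paths.
At points that carry much traffic, $\tau$ may be irregular, and we take these pieces from paths that already pass by, which leaves the flux unchanged.
At the other points we linearize the cost, as in the theory of the landscape function \cite{Sa07} and in \cite{LSW22}.
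There the pieces can be made to end in a countable set, or in a countable subset of one of Sudakov's transport rays.
The purification principle of Dvoretzky, Wald, and Wolfowitz \cite{DWW51} then selects one piece per point.

\subsection{Notation}

\begin{itemize}
\item $\leb^n$ is the \emph{Lebesgue measure}, $\hd$ the one-dimensional \emph{Hausdorff measure}, $I=[0,1]$, and $\infty\cdot0=0$.
\item $\mu\restr A$, $f_\#\mu$, $|\mu|$, and $\mu^+$ denote \emph{restriction}, \emph{pushforward}, \emph{variation}, and \emph{positive part}.
\item $W_1$ is the \emph{Wasserstein-$1$ distance}.
\item $\Theta$ is the set of \emph{Lipschitz curves} $\gamma:I\to\R^n$, a standard Borel space for the topology of uniform convergence.
We write $\len\gamma$ for the length, and also write $\gamma$ for the image. An \emph{arc} is an injective curve in $\Theta$.
\item All spaces are standard Borel, and all maps are Borel up to null sets.
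\emph{Measurable selection} refers to the Jankov--von Neumann theorem \cite[Thm.\,18.1]{Ke95}: a Borel subset of a product admits a universally measurable selection over its projection.
\end{itemize}

Section~\ref{sec:models} recalls the two known models, and Section~\ref{sec:tools} provides the selection results.
The main theorems are proved in Section~\ref{sec:main}, and the counterexamples follow in Section~\ref{sec:examples}.

\section{Eulerian and Lagrangian models}\label{sec:models}

\subsection{Definition of the models}

Both costs can be expressed by one functional on scalar measures.

\begin{definition}[Energy]
Let $\iota$ be a finite measure on $\R^n$ that vanishes on $\hd$-null sets.
Write $\iota=\theta\hd+\iota^\perp$, where $\theta$ vanishes outside a countably $1$-rectifiable set and $\iota^\perp$ vanishes on all such sets. We put
\[
\En(\iota)=\int\tau(\theta)\,\de\hd+\tau'(0)\,\iota^\perp(\R^n)\,.
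\]
\end{definition}

The functional $\En$ is non-decreasing and subadditive.
It is additive on mutually singular measures, and $\En(\iota)\leq\tau'(0)\iota(\R^n)$.

\begin{definition}[Mass fluxes]
\begin{enumerate}
\item A \emph{flux} from $\mu_+$ to $\mu_-$ is a finite $\R^n$-valued measure $\flux$ of bounded support with $\dv\flux=\mu_+-\mu_-$.
Its variation vanishes on $\hd$-null sets \cite{Si08}, and its \emph{cost} is $\tF(\flux)=\En(|\flux|)$.
\item $\dtau(\mu_+,\mu_-)$ is the infimum of these costs.
\item $\flux$ is \emph{acyclic} if $\dv C=0$ and $|\flux|=|C|+|\flux-C|$ imply $C=0$.
\end{enumerate}
\end{definition}

In \cite{BW18} the cost $\tF$ is introduced by relaxation from graphs. The formula above is \cite[Prop.\,2.32]{BW18}; see also \cite{MW19}.
If $\tau$ is strictly increasing and $\dtau<\infty$, all optimal fluxes are acyclic.

\begin{definition}[Path measures and patterns]
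\begin{enumerate}
\item A \emph{path measure} is a finite measure $\eta$ on $\Theta$ with $\int\len\gamma\,\de\eta<\infty$.
Its \emph{marginals} are the laws of $\gamma(0)$ and $\gamma(1)$.
Its \emph{flux} $\flux_\eta$, \emph{intensity} $\iota_\eta$, and \emph{multiplicity} $m_\eta$ are given by
\[
\int\varphi\cdot\de\flux_\eta=\iint\varphi(\gamma)\cdot\dot\gamma\,\de t\,\de\eta\,,\qquad
\int\psi\,\de\iota_\eta=\iint\psi(\gamma)|\dot\gamma|\,\de t\,\de\eta\,,\qquad
m_\eta(x)=\eta(\{\gamma:x\in\gamma\})\,.
\]
\item A \emph{pattern} from $\mu_+$ to $\mu_-$ is a map $p\mapsto\chi_p=\chi(p,\cdot)\in\Theta$ on an atomless finite measure space $(\Gamma,P)$ whose law is a path measure with marginals $\mu_\pm$.
We write $\flux_\chi,\iota_\chi,m_\chi$ for the objects associated with this law.
The pattern is \emph{loop-free} if almost every $\chi_p$ is an arc or constant.
\item With $r^\tau(w)=\tau(w)/w$ and $r^\tau(0)=\tau'(0)$, the \emph{cost} of a pattern is $\tP(\chi)=\int r^\tau(m_\chi)\,\de\iota_\chi$.
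\end{enumerate}
\end{definition}

Patterns of finite cost in the sense of \cite{BW18} take this form after reparameterization.
Note that $|\flux_\eta|\leq\iota_\eta$, that $\dv\flux_\eta$ is the difference of the marginals, and that $m_\eta$ is upper semi-continuous.

\subsection{Known results and removal of loops}

\begin{theorem}[{Brancolini--Wirth \cite[Thm.\,2.10, Cor.\,2.20, Lem.\,3.18, Prop.\,3.19 and its proof, Cor.\,4.4]{BW18}}]\label{thm:BW}
\mbox{}
\begin{enumerate}
\item For every pattern the set $\{m_\chi>0\}$ is countably $1$-rectifiable, and $\tP(\chi)\geq\En\big(\int\hd\restr\chi_p\,\de P\big)$.
If $\chi$ is loop-free, then $\iota_\chi=m_\chi\hd+\iota_\chi^\perp$ and $\tP(\chi)=\En(\iota_\chi)$.
\item The infimum of $\tP$ over all patterns from $\mu_+$ to $\mu_-$ is $\dtau(\mu_+,\mu_-)$.
If it is finite, which is the case for admissible $\tau$, then an optimal flux and an optimal pattern exist.
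\end{enumerate}
\end{theorem}

\begin{definition}[Decomposition]
A \emph{decomposition} of a flux $\flux$ is a path measure $\eta$ on arcs with $\flux_\eta=\flux$ and $\iota_\eta=|\flux|$.
\end{definition}

\begin{theorem}[{Smirnov \cite[Thm.\,C]{Sm93}, see also \cite[Prop.\,3.8, Thm.\,5.1]{PS12}}]\label{thm:smirnov}
For every flux $\flux$ there is an acyclic flux $\flux'$ with the same divergence and $|\flux'|\leq|\flux|$.
Every acyclic flux has a decomposition whose marginals are the positive and the negative part of its divergence.
\end{theorem}

In particular, an acyclic optimal flux exists whenever $\dtau<\infty$.

\begin{lemma}[Loops]\label{lem:loops}
Let $\chi$ be a pattern.
\begin{enumerate}
\item There is a loop-free pattern $\tilde\chi$ in which almost every particle has the same end points as in $\chi$, and $\tP(\tilde\chi)\leq\min\{\tP(\chi),\En(\iota_\chi)\}$.
\item If $\iota_\chi=|\flux_\chi|$ and $\flux_\chi$ is acyclic, then $\chi$ is loop-free once its paths have constant speed.
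\end{enumerate}
\end{lemma}
\begin{proof}
The image of a Lipschitz curve contains an arc or a constant curve with the same end points. Select one measurably.
Then $\iota_{\tilde\chi}\leq\int\hd\restr\chi_p\,\de P\leq\iota_\chi$, and the first claim follows from Theorem~\ref{thm:BW}.

If the second claim fails, select a closed subcurve of positive length from each path in a set of positive measure, and let $\rho$ be their law.
Then $\dv\flux_\rho=0$, $|\flux_\rho|\leq\iota_\rho$, and $|\flux_\chi-\flux_\rho|\leq|\flux_\chi|-\iota_\rho$.
By the triangle inequality both inequalities are equalities. Since $\iota_\rho\neq0$, this contradicts acyclicity.
\end{proof}

\section{Selection results}\label{sec:tools}

\subsection{Purification, matching, and sampling}

\begin{definition}[Atomless fibres]
Let $\mu$ be a finite measure on $X$.
A map $R:X\to Y$ has \emph{atomless fibres} if it is not injective on any Borel set of positive measure.
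\end{definition}

\begin{remark}[Product structure]\label{rem:rokhlin}
An equivalent condition is that almost all conditional measures of $\mu$ given $R$ are atomless. Two consequences will be used.
\begin{enumerate}
\item If $R$ has atomless fibres and $j$ takes countably many values, then every function of $(R,j)$ has atomless fibres. This is immediate from the definition.
\item If $R$ has atomless fibres, there is $U:X\to I$ such that $(R,U)$ is an isomorphism, up to null sets, from $(X,\mu)$ onto $(Y\times I,R_\#\mu\otimes\leb^1)$ \cite{Ro52}.
One embeds $X$ into $I$ and takes for $U$ the conditional distribution function.
\end{enumerate}
\end{remark}

The next lemma is a conditional version of \cite{DWW51}, compare \cite{DE76}.
We prove it by the extreme point argument of Lindenstrauss \cite{Li66}.

\begin{lemma}[Purification]\label{lem:purify}
Let $\sigma$ be a finite measure on $Z$, let $\pi:Z\to X$, and let $R:X\to Y$ have atomless fibres for $\mu=\pi_\#\sigma$.
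Let $j:Z\to J$ with $J$ countable, and let $g:Z\to[0,\infty]$ be integrable.
Then there is $s:X\to Z$ with $\pi(s(x))=x$ almost everywhere and
\[
(R,j\circ s)_\#\mu=(R\circ\pi,j)_\#\sigma\,,\qquad\int g\circ s\,\de\mu\leq\int g\,\de\sigma\,.
\]
\end{lemma}
\begin{proof}
Disintegrate $\sigma=\int\sigma_x\,\de\mu(x)$ and put $p_k(x)=\sigma_x(\{j=k\})$.
Where $p_k(x)>0$, let $g_k(x)$ be the $\sigma_x$-mean of $g$ over $\{j=k\}$, and measurably select $s_k(x)\in\pi^{-1}(x)\cap\{j=k\}$ with $g(s_k(x))\leq g_k(x)$.
Elsewhere put $g_k=0$.

Let $K$ be the set of families $(q_k)_{k\in J}$ in $L^\infty(\mu)$ with $0\leq q_k\leq\mathbf 1_{\{p_k>0\}}$, $\sum_kq_k\leq1$, and $R_\#(q_k\mu)=R_\#(p_k\mu)$.
Comparing total masses shows $\sum_kq_k=1$ for all its elements.
The set $K$ is convex and compact for the product of the weak-$*$ topologies.
The affine functional $\sum_k\int q_kg_k\,\de\mu$ is lower semi-continuous and equals $\int g\,\de\sigma$ at $(p_k)\in K$.
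Hence it attains its minimum at an extreme point $q$ of $K$.

Suppose $q_k,q_l\geq\varepsilon>0$ on a set $B$ of positive measure, with $k\neq l$.
Take an injective $f:X\to I$, and let $h\circ R$ be its conditional expectation given $R$ with respect to $\mu\restr B$.
The function $\phi=\mathbf 1_B(f-h\circ R)$ satisfies $|\phi|\leq1$ and $R_\#(\phi\mu)=0$.
It is nonzero, since otherwise $R$ would be injective on almost all of $B$.
Replacing $(q_k,q_l)$ by $(q_k\pm\varepsilon\phi,q_l\mp\varepsilon\phi)$ contradicts extremality.
So the $q_k$ are the indicator functions of a partition of $X$, and we take $s=s_k$ on $\{q_k=1\}$.
\end{proof}

The following Hall-type statement is in the spirit of Sudakov's work on doubly stochastic measures \cite{Su79}.

\begin{lemma}[Matching]\label{lem:match}
Let $\mu$ be a finite atomless measure on $X$, let $\eta$ be a finite measure on $Y$, and let $A\subset X\times Y$ be Borel.
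If $\eta(\{y:(x,y)\in A\})>\mu(X)$ for almost all $x$, then there is $\Lambda:X\to Y$ with $(x,\Lambda(x))\in A$ almost everywhere and $\Lambda_\#\mu\leq\eta$.
\end{lemma}
\begin{proof}
After replacing $Y$ by $Y\times I$ we may identify both spaces with intervals carrying Lebesgue measure.
Let $\Lambda$ be an injective measure-preserving map, defined on $X'\subset X$, with graph in $A$.
If $\mu(X\setminus X')>0$, the hypothesis shows that $A\cap\big((X\setminus X')\times(Y\setminus\Lambda(X'))\big)$ has positive area.
By Fubini's theorem this set meets some line $\{y=x+t\}$ in positive length, so $\Lambda$ can be extended by a translation to a further set of positive measure.

Start from the empty map and extend repeatedly, each time gaining at least half the supremum of the possible gains.
The gains tend to zero, so the union of these maps admits no extension. It is therefore defined almost everywhere.
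\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
Let $\eta$ be a path measure on arcs, and let $\lambda$ be a $\sigma$-finite atomless measure concentrated on $A\subset\R^n$.
There is a countable $D\subset A$ such that, for $\eta$-almost every $\gamma$, every subarc of $\gamma$ with positive $\lambda$-measure meets $D$.
\end{lemma}
\begin{proof}
Assume $\lambda\neq0$ and let $D$ consist of infinitely many independent samples from a probability measure equivalent to $\lambda$.
It suffices to consider subarcs with rational parameter intervals, and these are countably many.
So for fixed $\gamma$ the assertion holds almost surely. Now apply Fubini's theorem.
\end{proof}

\subsection{Rays and sections}

This subsection is only needed for $\tau'(0)<\infty$.
Its content is classical \cite{Su79,CFM02,TW01,Am03}, and the proof of the last item below follows the idea of \cite{BC13} to slide a set along the rays.

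\begin{definition}[Rays and sections]
Let $u:\R^n\to\R$ be $1$-Lipschitz.
\begin{enumerate}
\item A \emph{ray} is an oriented segment $[x,y]$ with $u(y)-u(x)=|y-x|>0$.
The $\sigma$-compact sets of initial and of final points of rays are $T^+$ and $T^-$, and $T^\circ=T^+\cap T^-$.
\item A \emph{section} of $u$ is a Borel subset of $T^+\cup T^-$ that contains at most one point of each ray.
A \emph{section} is a section of some $u$. In particular, single points are sections.
\end{enumerate}
\end{definition}

Subsegments of rays are rays.
If $[x,y]$ and $[y,z]$ are rays, then $|z-x|\geq u(z)-u(x)=|y-x|+|z-y|$, so they have the same direction.
Hence all rays through a point $x\in T^\circ$ lie on one oriented line $R_u(x)$.
The map $R_u$ has a $\sigma$-compact graph and is therefore Borel.
We put $R_u=*$ outside $T^\circ$, where $*$ is an extra symbol.

\begin{lemma}[Sections]\label{lem:sections}
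\begin{enumerate}
\item If a finite measure $\lambda$ vanishes on all sections, then $\lambda((T^+\cup T^-)\setminus T^\circ)=0$, and $R_u$ has atomless fibres for $\lambda$.
\item Every section is a Lebesgue null set.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $T^+\setminus T^-$ and $T^-\setminus T^+$ are sections.
A Borel set on which $R_u$ is injective consists of a section and at most one further point. This gives the first claim.

For the second, by symmetry and inner regularity it suffices to treat a compact section $N\subset T^+$.
For $l>0$ let $K$ be the compact set of pairs $(x,e)$ with $x\in N$, $|e|=1$, and $[x,x+le]$ a ray. Let $N_l$ be its projection to $N$.
For $(x,e),(x',e')\in K$ and $d=x'-x$, the inequality $a\leq(a^2+l^2)/(2l)$ gives
\[
u(x')\geq u(x)+l-|le-d|\geq u(x)+e\cdot d-\frac{|d|^2}{2l}\,.
\]
Adding the symmetric inequality yields $(e'-e)\cdot d\geq-|d|^2/l$.
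Hence $|d|\leq2|(x'+te')-(x+te)|$ for $0<t<l/2$.
So $N_l$ is a $2$-Lipschitz image of the compact set $K_t=\{x+te:(x,e)\in K\}$, and $\leb^n(K_t)\geq2^{-n}\leb^n(N_l)$.

If $x+te=x'+t'e'$, this point lies in $T^\circ$.
Then $e=e'$, and $x,x'$ lie on a common ray, so $x=x'$ and $t=t'$.
The uncountably many sets $K_t$ are thus disjoint, which forces $\leb^n(N_l)=0$. Finally $N=\bigcup_kN_{1/k}$.
\end{proof}

\section{Equivalence with the Monge formulation}\label{sec:main}

\subsection{Patterns with prescribed ends}

To obtain an invertible pattern it is enough to prescribe the first and the last piece of each path, provided these pieces bring many particles together.

\begin{lemma}[Gluing]\label{lem:glue}
Let $N$ be Borel and $\lambda_\pm=\mu_\pm\restr(\R^n\setminus N)$.
Let $s_\pm:\R^n\setminus N\to\Theta$ have bounded length and satisfy $s_+(x)(0)=x=s_-(x)(1)$.
Assume that the other end points $z_+(x)=s_+(x)(1)$ and $z_-(x)=s_-(x)(0)$ have atomless fibres for $\lambda_+$ and $\lambda_-$, respectively.
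Put $\varrho=(s_+)_\#\lambda_++(s_-)_\#\lambda_-$, and let $G+\flux_\varrho$ be a flux from $\mu_+$ to $\mu_-$.

Then there is a pattern $\chi$ from $\mu_+$ to $\mu_-$, invertible outside $N$, with $\iota_\chi\leq|G|+\iota_\varrho$.
If $G$ is acyclic, then $\iota_\chi=|G|+\iota_\varrho$ and $\flux_\chi=G+\flux_\varrho$.
\end{lemma}
\begin{proof}
For $x\in N$ let $s_\pm(x)$ be the constant curve and $z_\pm(x)=x$.
With $\nu_\pm=(z_\pm)_\#\mu_\pm$ we have $\dv G=\nu_+-\nu_-$.
Apply Theorem~\ref{thm:smirnov} and add constant curves for the common part of $\nu_+$ and $\nu_-$.
This gives a path measure $\zeta$ with marginals $\nu_\pm$ and $\iota_\zeta\leq|G|$.
If $G$ is acyclic, then $\iota_\zeta=|G|$ and $\flux_\zeta=G$.

Take $(\Gamma,P)=(\Theta\times I,\zeta\otimes\leb^1)$, and equip $\R^n\times I$ with $\hat\mu_\pm=\lambda_\pm\otimes\delta_0+(\mu_\pm\restr N)\otimes\leb^1$.
The maps $(\gamma,t)\mapsto\gamma(0)$ on $\Gamma$ and $(x,t)\mapsto z_+(x)$ on $(\R^n\times I,\hat\mu_+)$ both have atomless fibres and law $\nu_+$.
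By Remark~\ref{rem:rokhlin} there is an isomorphism $(x_+,t_+):(\Gamma,P)\to(\R^n\times I,\hat\mu_+)$ with $z_+(x_+(\gamma,t))=\gamma(0)$.
In the same way we find $(x_-,t_-)$ with $z_-(x_-(\gamma,t))=\gamma(1)$.

Let the particle $(\gamma,t)$ run through $s_+(x_+)$, then $\gamma$, then $s_-(x_-)$.
Since $t_\pm=0$ whenever $x_\pm\notin N$, this pattern is invertible outside $N$.
Its intensity and flux are those of $\zeta+\varrho$.
\end{proof}

\subsection{Purification of an optimal flux}

\begin{proposition}[Invertible patterns from optimal fluxes]\label{prop:key}
Let $\dtau=\dtau(\mu_+,\mu_-)<\infty$. Let $\flux$ be an acyclic optimal flux and $\eta$ a decomposition of $\flux$ with marginals $\mu_\pm$.
Let $N$ be a Borel set such that $\lambda_\pm=\mu_\pm\restr(\R^n\setminus N)$ vanish on points if $\tau'(0)=\infty$, and on sections if $\tau'(0)<\infty$.

Then for every $\delta>0$ there is a loop-free pattern $\chi$ from $\mu_+$ to $\mu_-$, invertible outside $N$, with
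\begin{equation}\label{eq:key}
\tP(\chi)\leq\dtau+\int_{\{0<m_\eta<\delta/2\}}(\beta_\delta-\tau)(m_\eta)\,\de\hd\,.
\end{equation}
If $\tau$ is linear on $[0,\delta]$, or strictly concave on $[0,\delta]$ with $\tau'(0)=\infty$, one can also achieve $\flux_\chi=\flux$.
\end{proposition}

\begin{proof}
Write $m=m_\eta$, $\iota=|\flux|$, $\lambda=\lambda_++\lambda_-$, and $\flux=v\iota$ with a Borel unit vector field $v$.
Call an arc \emph{oriented} if $\dot\gamma=|\dot\gamma|v(\gamma)$ almost everywhere.
Since $\iota_\eta=|\flux_\eta|$, almost every arc of $\eta$ is oriented.
Every path measure $\rho$ on oriented arcs satisfies $\flux_\rho=v\iota_\rho$. Put
\[
M=\{m\geq\delta/2\}\,,\qquad S=\{y:\tau(m(y))<\tau'(0)m(y)\}\,.
\]
The set $M$ is closed, and $S\subset\{m>0\}$ is countably $1$-rectifiable.
If $\tau'(0)=\infty$, then $\iota(\R^n\setminus S)=0$ because $\En(\iota)<\infty$.
If $\tau'(0)<\infty$, $y\notin S$, and $w\leq m(y)$, then $\tau(w)\geq\tau(m(y))-\tau'(0)(m(y)-w)=\tau'(0)w$.
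In both cases
\begin{equation}\label{eq:linear}
\En(\kappa)=\tau'(0)\kappa(\R^n)\qquad\text{whenever }0\leq\kappa\leq\iota\restr(\R^n\setminus S)\,.
\end{equation}
As $\lambda$ is atomless, we can fix $r>0$ such that all closed balls of radius $r$ have $\lambda$-measure less than $\delta/4$.

A \emph{stub} is an oriented arc with one end marked as its \emph{foot}. The other end is its \emph{port}.
Source stubs start at their foot, and sink stubs end there.
We first cut stubs out of the arcs of $\eta$ so that their feet have laws $\lambda_+$ and $\lambda_-$, and then make each stub a function of its foot.
In Steps 1--3 every choice of a subarc is among countably many candidates. Taking the first in a fixed enumeration makes it Borel.

\medskip\noindent\emph{Step 1: feet in $M$.}
Let $D_1\subset M$ be given by Lemma~\ref{lem:sample} for $\lambda\restr M$.
Cover $\lambda$-almost all of $\R^n$ by disjoint open cubes of diameter less than $r$, and fix one such cube $Q$.

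For an atomless measure on $I$, almost every point has only left and right neighbourhoods of positive measure.
Apply this to $\lambda\restr M$, pulled back along an arc.
We find that for $\eta$-almost every $\gamma$ and $\lambda$-almost every $x\in\gamma\cap M\cap Q$, the arc $\gamma$ has a subarc in $Q$ leading from $x$ to $D_1$, and another one leading from $D_1$ to $x$.
By Fubini's theorem, for $\lambda$-almost every $x\in M\cap Q$ the arcs with this property have measure $m(x)\geq\delta/2>\lambda(Q)$.

Lemma~\ref{lem:match}, applied to the disjoint union of $(M\cap Q,\lambda_+)$ and $(M\cap Q,\lambda_-)$, assigns such an arc $\Lambda_\pm(x)$ to each $x$, with
\[
(\Lambda_+)_\#(\lambda_+\restr(M\cap Q))+(\Lambda_-)_\#(\lambda_-\restr(M\cap Q))\leq\eta\,.
\]
Let $s_+(x)$ be a subarc of $\Lambda_+(x)$ in $Q$ from $x$ to $D_1$, and $s_-(x)$ a subarc of $\Lambda_-(x)$ in $Q$ from $D_1$ to $x$.
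Do this in all cubes, and let $\sigma_M$ be the sum of the laws of these stubs.
Both ends of each stub lie in $M$, and the cubes are disjoint. Hence
\begin{equation}\label{eq:heavy}
\iota_{\sigma_M}\leq\int\hd\restr\gamma^M\,\de\eta(\gamma)\,,
\end{equation}
where $\gamma^M$ is the part of $\gamma$ between its first and its last point in $M$.

\medskip\noindent\emph{Step 2: feet outside $M$.}
Let $D_2$ be given by Lemma~\ref{lem:sample} for $\hd\restr S$.
From each $\gamma$ with $\gamma(0)\notin M\cup N$ take an initial subarc of $\gamma([0,\frac13])$ that avoids $M$ and has length at most $r$.
From each $\gamma$ with $\gamma(1)\notin M\cup N$ take a final subarc of $\gamma([\frac23,1])$ with the same properties.

If such a stub meets $S$ in positive length, shorten it so that its port lies in $D_2$, and give it this port as a \emph{label}.
It does not shrink to a point, since $\lambda(D_2)=0$.
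The remaining stubs are called \emph{free}.
If $\tau'(0)=\infty$, there are almost no free stubs; in this case we skip Step 3 and let $R$ be a constant map.

\medskip\noindent\emph{Step 3: free stubs lie on rays.}
Let $\rho$ be the law of all free stubs, and let $\rho_0,\rho_1$ be its marginals.
Then $\iota_\rho\leq\iota\restr(\R^n\setminus S)$.
The segments of an optimal coupling form a flux $H$ from $\rho_0$ to $\rho_1$ with $|H|(\R^n)\leq W_1(\rho_0,\rho_1)$.
Comparing $\flux$ with $\flux-\flux_\rho+H$ and using \eqref{eq:linear} gives
\[
\dtau\leq\En(\iota-\iota_\rho)+\En(|H|)\leq\dtau-\tau'(0)\int\len\gamma\,\de\rho+\tau'(0)W_1(\rho_0,\rho_1)\,.
\]
By Kantorovich duality there is a $1$-Lipschitz function $u$ with
\[
\int\len\gamma\,\de\rho\leq W_1(\rho_0,\rho_1)=\int u(\gamma(1))-u(\gamma(0))\,\de\rho\,.
\]
So almost every free stub is a ray of $u$.
By Lemma~\ref{lem:sections} its foot $x$ lies in $T^\circ$, so that the stub lies on the line $R_u(x)$.
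Shorten it so that its port $z$ satisfies $z\cdot e\in\Q$, where $e$ is the direction of this line, and take $z\cdot e$ as its label.
Put $R=R_u$.

\medskip\noindent\emph{Step 4: selection.}
Let $\sigma_+$ and $\sigma_-$ be the laws of the labelled source and sink stubs from Steps 2 and 3, and let $\sigma=\sigma_++\sigma_-$.
Their feet have laws $\lambda_\pm\restr(\R^n\setminus M)$, for which $R$ has atomless fibres.
The label $j$ ranges over the countable set $D_2\sqcup\Q$, and \emph{the port is a function of $R(\mathrm{foot})$ and $j$}.
The stubs taken from one arc $\gamma$ are disjoint from each other and from $\gamma^M$.
With \eqref{eq:heavy} this gives $\iota_{\sigma_M}+\iota_\sigma\leq\iota$.

On $\R^n\setminus M$ define the marginal cost, and for a stub $s$ its integral,
\[
c=\begin{cases}\beta_\delta'(m)&\text{on }S\setminus M,\\ \tau'(0)&\text{elsewhere,}\end{cases}
\qquad\qquad g(s)=\int_sc\,\de\hd\,.
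\]
By Lemma~\ref{lem:beta} and \eqref{eq:linear} we have $\int g\,\de\sigma\leq\int_{\R^n\setminus M}c\,\de\iota\leq2\En(\iota)<\infty$.

Apply Lemma~\ref{lem:purify} to $\sigma_+$ and to $\sigma_-$, with $\pi$ the foot.
For $Z$ we take a Borel set of full measure consisting of labelled stubs with the properties established above.
This defines $s_\pm$ outside $M\cup N$. Let $\sigma'$ be the sum of their laws.
For each sign the laws of the foot and of $(R(\mathrm{foot}),j)$ are unchanged, hence so is the law of the port. Therefore
\begin{equation}\label{eq:select}
\dv\flux_{\sigma'}=\dv\flux_\sigma\,,\qquad\int c\,\de\iota_{\sigma'}\leq\int c\,\de\iota_\sigma\,.
\end{equation}

Together with Step 1, the maps $s_\pm$ are now defined $\lambda_\pm$-almost everywhere.
Their ports take countably many values on $M$, and are functions of $(R,j)$ outside $M$.
By Remark~\ref{rem:rokhlin} they have atomless fibres.
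The measure $G=v(\iota-\iota_{\sigma_M}-\iota_\sigma)$ is acyclic, because $\flux$ is acyclic and $|\flux|=|G|+|\flux-G|$.
Lemma~\ref{lem:glue} with $\varrho=\sigma_M+\sigma'$ yields a pattern $\chi$, invertible outside $N$, with
\[
\iota_\chi=\iota'=\iota-\iota_\sigma+\iota_{\sigma'}\,,\qquad\flux_\chi=v\iota'\,.
\]
The stubs of Step 1 have bounded length after we restrict Step 1 to subarcs of length at most $r$, which does not affect that step.

\medskip\noindent\emph{Step 5: the cost.}
The stubs of $\sigma$ and $\sigma'$ avoid $M$, so $\iota'=\iota$ on $M$.
Write $\iota'\restr S=\theta\hd\restr S$.
A stub of $\sigma'$ through $y$ has its foot within distance $r$ of $y$.
Thus $\theta\leq m+m_{\sigma'}\leq\delta$ almost everywhere on $S\setminus M$, and there
\begin{equation}\label{eq:tangent}
\tau(\theta)\leq\beta_\delta(\theta)\leq\beta_\delta(m)+c\,(\theta-m)\,.
\end{equation}
Outside $M\cup S$ the energy of $\iota'$ is at most the integral of $c$ against $\iota'$.
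By \eqref{eq:linear} the energy of $\iota$ on that set equals the integral of $c$ against $\iota$.
Adding the three regions gives
\[
\En(\iota')\leq\En(\iota)+\int_{S\setminus M}(\beta_\delta-\tau)(m)\,\de\hd+\int c\,\de\iota_{\sigma'}-\int c\,\de\iota_\sigma\,.
\]
Now \eqref{eq:key} follows from \eqref{eq:select} after removing loops by Lemma~\ref{lem:loops}.

\medskip\noindent\emph{Step 6: the flux.}
Let $\tau$ be strictly concave on $[0,\delta]$ with $\tau'(0)=\infty$. Then $\beta_\delta=\tau$.
Since $\En(\iota')\geq\dtau=\En(\iota)$, equality holds in \eqref{eq:tangent} almost everywhere, and so $\theta=m$ on $S\setminus M$.
Outside $M\cup S$ both $\iota$ and $\iota'$ vanish, because $c=\infty$ there. Hence $\iota'=\iota$.

Let $\tau$ be linear on $[0,\delta]$. Then $S\subset M$, so all stubs of $\sigma$ and $\sigma'$ are free.
Let $b$ be the point of the line $R(x)$ that is closest to the origin.
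Up to its sign, the flux of a stub with foot $x$ and port $z$ is the flux of the segment $[b,z]$ minus that of $[b,x]$.
The first depends only on $(R(x),j)$ and the second only on $x$.
Both have the same law before and after the selection. Hence $\flux_{\sigma'}=\flux_\sigma$, and again $\iota'=\iota$.

In both cases $\flux_\chi=\flux$ and $\iota_\chi=|\flux|$.
By Lemma~\ref{lem:loops} there are no loops to remove.
\end{proof}

\subsection{Equality of the infima and existence of optimal maps}

\begin{theorem}[Model equivalence]\label{thm:value}
Let $\tau$ be any transportation cost, and let $N$ be the set of atoms of $\mu_++\mu_-$.
If $\mu_+\perp\mu_-$ or $\tau'(0)<\infty$, then
\[
\dtau(\mu_+,\mu_-)=\inf\{\tP(\chi):\chi\text{ is a pattern from $\mu_+$ to $\mu_-$, invertible outside }N\}\,.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:BW} only ``$\geq$'' needs proof, and we may assume $\dtau<\infty$.
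Let $\flux$ be an acyclic optimal flux.

If $\tau'(0)=\infty$, then $\mu_+\perp\mu_-$, and Theorem~\ref{thm:smirnov} provides a decomposition $\eta$ with marginals $\mu_\pm$.
By Lemma~\ref{lem:beta} the error term in \eqref{eq:key} is at most $\int_{\{0<m_\eta<\delta/2\}}\tau(m_\eta)\,\de\hd$.
It tends to $0$ as $\delta\to0$ by dominated convergence.

If $\tau'(0)<\infty$, let $s_+(x)$ be the segment from $x$ to a nearest point of the grid $\varepsilon\mathbb Z^n$, and let $s_-(x)$ be its reverse.
Apply Lemma~\ref{lem:glue} with $G=\flux-\flux_\varrho$, and remove loops.
The resulting cost is at most $\En(|\flux|+2\iota_\varrho)\leq\dtau+4\tau'(0)\sqrt n\,\varepsilon\,\mu_+(\R^n)$.
\end{proof}

\begin{definition}[Exceptional set]\label{def:N}
If $\tau'(0)=\infty$, the \emph{exceptional set} $N$ is the set of atoms of $\mu_++\mu_-$.
If $\tau'(0)<\infty$, it is a countable union of sections of largest possible $(\mu_++\mu_-)$-measure.
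\end{definition}

In the second case $\mu_\pm\restr(\R^n\setminus N)$ vanish on sections, and $\leb^n(N)=0$ by Lemma~\ref{lem:sections}.

\begin{theorem}[Existence]\label{thm:main}
Let $\tau$ be concave near zero and $\dtau(\mu_+,\mu_-)<\infty$.
Assume that $\mu_+\perp\mu_-$ or that $\tau$ is linear near zero.
\begin{enumerate}
\item There is an optimal loop-free pattern from $\mu_+$ to $\mu_-$ that is invertible outside the exceptional set $N$.
\item If $\tau$ is linear near zero, or strictly concave near zero with $\tau'(0)=\infty$, then every acyclic optimal flux equals $\flux_\chi$ for such a pattern $\chi$.
\end{enumerate}
\end{theorem}
\begin{proof}
For small $\delta$ we have $\beta_\delta=\tau$ on $[0,\delta]$.
If $\mu_+\perp\mu_-$, both claims therefore follow from Theorem~\ref{thm:smirnov} and Proposition~\ref{prop:key}.

Now let $\tau$ be linear on $[0,\delta]$, and write $\mu_\pm=\nu_\pm+\mu_0$ with $\nu_+\perp\nu_-$.
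Let $\eta$ be a decomposition of an acyclic optimal flux $\flux$ with marginals $\nu_\pm$.
We will absorb part of $\mu_0$ into the marginals by cutting the arcs of $\eta$.

Put $\lambda=(\nu_++\nu_-)\restr(\R^n\setminus N)$ and carry out Steps 2 and 3 of the proof of Proposition~\ref{prop:key} for $\eta$.
All stubs of $\sigma$ are free.
Let $\sigma_\ell$ and $\lambda_\ell$ be the conditional measures of $\sigma$ and of $\lambda\restr(\R^n\setminus M)$ given the line $R=\ell$.
Then $\lambda_\ell$ is atomless and is the law of the foot under $\sigma_\ell$.
On each arc $\gamma$ define the atomless measure
\[
\kappa_\gamma=\lambda\restr(\gamma\cap M)+\sum_s\lambda_{\ell(s)}\restr s\,,
\]
where $s$ runs through the at most two free stubs of $\gamma$, and $\ell(s)$ is the line of $s$.
Then $\kappa=\int\kappa_\gamma\,\de\eta$ equals $h\lambda$, with $h=m_\eta$ on $M$ and $h(x)=\sigma_{R(x)}(\{s:x\in s\})$ outside $M$.

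We claim that $h>0$ holds $\lambda$-almost everywhere. This is clear on $M$.
Fix $\ell$, and let $O\subset\ell$ be the union of those open intervals with rational end coordinates that are contained in every stub of some set of positive $\sigma_\ell$-measure.
Then $h>0$ holds $\lambda_\ell$-almost everywhere on $O$, and $\sigma_\ell$-almost every stub has its relative interior in $O$.
Its foot thus lies in $O$ or is one of the countably many end points of components of $O$.
As $\lambda_\ell$ is atomless, the claim follows.

We can therefore write $\mu_0=f\kappa+\mu_0'$ with $\mu_0'\perp\lambda$.
Cut each $\gamma$ at the points of a Poisson process with intensity $f\kappa_\gamma$.
Almost surely these are finitely many distinct interior points.
The expected counting measure of the pieces is a decomposition of $\flux$ with marginals $\nu_\pm+f\kappa$.
Proposition~\ref{prop:key} turns it into an optimal pattern that is invertible outside $N$ and has flux $\flux$.

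Finally add particles at rest with law $\mu_0'$, one particle for each point outside $N$.
Outside $N$ the measure $\mu_0'$ is atomless and singular to $\nu_\pm+f\kappa$, so invertibility is preserved.
Flux and cost do not change.
\end{proof}

\begin{corollary}[Optimal transport maps]\label{cor:maps}
Under the hypotheses of Theorem~\ref{thm:main}, let $\mu_+$ be atomless if $\tau'(0)=\infty$, and absolutely continuous if $\tau'(0)<\infty$.
Then Problem~\ref{pb:monge} has a solution $\chi$ with $\tP(\chi)=\dtau(\mu_+,\mu_-)$.
If $\mu_-$ satisfies the same condition, $T=\chi(\cdot,1)$ can be chosen injective on a set of full measure.
For $\tau(w)=w^\alpha$ and for $\tau(w)=\min\{aw,w+\varepsilon\}$, every optimal flux is the flux of a solution.
\end{corollary}
\begin{proof}
We have $\mu_+(N)=0$, so $p\mapsto\chi_p(0)$ is injective on a Borel set of full measure.
It is thus an isomorphism onto $(\R^n,\mu_+)$, and we relabel the particles by it.
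If also $\mu_-(N)=0$, the same applies to $p\mapsto\chi_p(1)$.
The two named costs are strictly increasing, so their optimal fluxes are acyclic.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:examples}

\begin{remark}[Finite slope]
For $\tau'(0)<\infty$ the exceptional set cannot in general be reduced to the atoms.
Let $\tau$ be linear on $[0,\delta]$ and consider the classical example $\mu_+=\delta\,\hd\restr(\{0\}\times I)$, $\mu_-=\frac\delta2\hd\restr(\{-1,1\}\times I)$.
No multiplicity exceeds $\delta$, so the cost of a pattern is $\tau'(0)$ times its total path length.
Every optimal pattern sends half of the mass at each point horizontally to the left and half to the right.
For $\tau(w)=w^\alpha$, in contrast, Corollary~\ref{cor:maps} provides an optimal map between the same measures.
\end{remark}

\subsection{A prescribed network}

Let $C\subset I\times\{0\}$ be the middle-third Cantor set and $\mu_C$ its natural probability measure.
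To each of the $2^k$ intervals $J$ of generation $k\geq0$ attach the vertex $v_J=(\text{midpoint of }J,\,3^{-k})$, and join it to the vertices of its two children.
Let $A_+\subset\R^2$ be the closure of this tree, and let $A_-$ be its mirror image in the horizontal axis. Then $A_+\cap A_-=C$.

All edges have slope $\pm2$, and the edge ending in a vertex of generation $k$ has length $\sqrt5\,3^{-k}$.
So $\hd(A_\pm)=2\sqrt5$, and the measures $\omega_\pm=\hd\restr A_\pm/(4\sqrt5)$ have mass $\frac12$.
For $y$ inside the edge from the parent of $J$ to $v_J$, let $U_y\subset A_+$ be the subtree below $y$, including $C\cap J$. Then
\begin{equation}\label{eq:up}
\omega_+(U_y)<\tfrac14\,3^{1-k}\leq2^{-k-1}=\tfrac12\mu_C(J)\,.
\end{equation}

Any $x,y\in A_+$ are joined within $A_+$ by a curve of length at most $7|x-y|$.
This is clear if one descends from the other.
Otherwise they lie in the two branches of some $v_J$, at depths $a$ and $b$ below it.
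Then $|x-y|\geq(a+b)/6$, while the connecting curve has length $\frac{\sqrt5}2(a+b)$.
To join $x\in A_+$ to $y\in A_-$, first descend from $x$ to $C$.
This shows that any two points of $A_+\cup A_-$ are joined within this set by a curve of length at most $16|x-y|$.

For $q\in\{1,2\}$ put
\[
\tau_q(0)=0\,,\qquad\tau_q(w)=1+\tfrac1{40}\min\{w,1\}^q\quad\text{for }w>0\,.
\]
These functions are subadditive since their nonzero values lie in $[1,2]$. They are transportation costs with $\tau_q'(0)=\infty$.

\begin{lemma}[Confinement]\label{lem:confine}
Let $\tau=\tau_q$ and $A\in\{A_+,A_+\cup A_-\}$. Let $\mu_\pm$ be probability measures on $A$ with $\hd\restr A\ll(\mu_--\mu_+)^+$.
Then $\dtau(\mu_+,\mu_-)<\infty$.
In every optimal loop-free pattern almost all paths stay in $A$, we have $0<m_\chi\leq1$ almost everywhere on $A$, and $|\flux_\chi|=\iota_\chi$.
\end{lemma}
\begin{proof}
There is a flux carried by $A$, and its cost is at most $2\hd(A)$.
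Let $\chi$ be optimal and loop-free, and put $S=\{m_\chi>0\}$. Then $\hd(S)<\infty$ and $\iota_\chi=m_\chi\hd$.

The set $S$ has one-dimensional density zero at $\hd$-almost every point outside $S$ \cite[2.10.19]{Fe69}.
On the other hand, $(\mu_--\mu_+)^+$-almost every point is the end of an arc contained in $S$ up to a null set, and at such a point $S$ has positive lower density.
Hence $\hd(A\setminus S)=0$.

Let $l=\hd(S\setminus A)$.
Replace each excursion of a path from $A$ by a measurably selected curve in $A$ with the same end points and at most $16$ times the length.
This removes all intensity outside $A$ and saves at least $l$.
It adds intensity of total mass at most $16\,\iota_\chi(\R^2\setminus A)\leq16l$ on $A$.
Since $m_\chi>0$ on $A$ and $\tau_q$ is $\frac1{20}$-Lipschitz on $(0,\infty)$, this addition costs at most $\frac45l$.
Optimality forces $l=0$, so almost all paths stay in the closed set $A$.

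Finally, $\En(\iota_\chi)=\dtau\leq\En(|\flux_\chi|)$ and $|\flux_\chi|\leq\iota_\chi$.
As $\tau_q$ is strictly increasing on $[0,1]$, the two measures coincide.
\end{proof}

\subsection{Non-existence of optimal maps}

In both examples the marginals are atomless and $\tau'(0)=\infty$.
By Lemma~\ref{lem:loops} it suffices to consider loop-free patterns.

\begin{proposition}[Failure without concavity near zero]\label{prop:convex}
Let $\tau=\tau_2$, and take the mutually singular measures $\mu_+=\mu_C$ and $\mu_-=\omega_++\omega_-$.
In no optimal pattern is the end point of a particle a function of its starting point.
In particular, the infimum in Theorem~\ref{thm:value} is not attained.
\end{proposition}
\begin{proof}
Let $A=A_+\cup A_-$.
By Lemma~\ref{lem:confine} the flux of an optimal loop-free pattern has the form $\xi\hd\restr A$ with $|\xi|\leq1$, and its cost is $\hd(A)+\frac1{40}\int_A|\xi|^2\,\de\hd$.
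If two such fluxes differed, their average would be strictly cheaper.
So this flux is unique, and hence symmetric under reflection.

The union of $U_y$ and its mirror image can only be left through $y$ and its mirror point.
By symmetry the upward flux at almost every $y\in A_+$ is therefore $\frac12\mu_C(J)-\omega_+(U_y)$, which is positive by \eqref{eq:up}.
Since $|\flux_\chi|=\iota_\chi$, almost every path moves monotonically away from the axis.
It thus stays in $A_+$ or in $A_-$, according to its end point.

Let $\mu_{\mathrm{up}}$ be the law of the starting points of the paths in $A_+$.
The upward flux at $y$ also equals $\mu_{\mathrm{up}}(J)-\omega_+(U_y)$.
So $\mu_{\mathrm{up}}(J)=\frac12\mu_C(J)$ for all $J$, that is, $\mu_{\mathrm{up}}=\frac12\mu_C$.
If the end point were a function of the starting point, $\mu_{\mathrm{up}}$ would be the restriction of $\mu_C$ to a set.
\end{proof}

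\begin{proposition}[Failure without mutual singularity]\label{prop:overlap}
Take the concave cost $\tau=\tau_1$, and let $\mu_+=\mu_C$ and $\mu_-=\frac12\mu_C+\omega_+$.
In no optimal pattern is the end point of a particle a function of its starting point.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:confine} with $A=A_+$.
The upward flux at $y$ is again $\frac12\mu_C(J)-\omega_+(U_y)>0$, so almost all paths move upwards.
The particles ending in $C$ are therefore at rest.
Their starting points have law $\frac12\mu_C$, which is not the restriction of $\mu_C$ to a set.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

The equivalence of fluxes and patterns extends to transport maps: at the level of infima for every transportation cost, and at the level of minimizers for every cost that is concave near zero.
Only the behaviour of the cost at zero matters, and its slope there decides whether the exceptional set reduces to the atoms.
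For an atomic sink, Corollary~\ref{cor:maps} partitions the source into disjoint basins, one for each atom, whatever the masses of the atoms are.

Two questions remain open.

The cost in Proposition~\ref{prop:convex} jumps at zero and is not admissible, and the source is singular.
We do not know whether an optimal map exists for \emph{every} admissible cost when the source is absolutely continuous and singular to the sink.
A counterexample would need a cost that is neither convex nor concave on any interval $(0,\delta]$.
For such costs our argument leaves the error term in \eqref{eq:key}, which is arbitrarily small but need not vanish.

If $\tau$ is strictly concave near zero with finite slope, we have shown that some optimal flux comes from an invertible pattern.
We have not shown that every acyclic optimal flux does, because the selection in Step 4 may alter the diffuse part of the flux.

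\end{document}
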